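\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assumptions}[thm]{Assumptions}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}

\title{Failure of the mean-field limit for McKean--Vlasov control problems with Coulomb interaction and weak noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $N$-particle approximation of a McKean--Vlasov control problem for confined charges in $\R^3$. We prove that, if the diffusion coefficient is at most $N^{-2}$, the particle values need not converge to the mean-field value, whatever the confining potential. For a quadratic running cost and a long horizon they tend to $-\infty$, although the mean-field value is finite. At bounded cost, the controller can assemble independent samples into about $\log N$ filaments, which then hold a non-equilibrium density at rest for free. We also prove that a diffusion coefficient $N^{-\theta}$, with $\theta<1/4$, rules out this mechanism and restores the controlled McKean--Vlasov equation.
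\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the optimal control of a cloud of charges in $\R^3$. The control is added to the drift and has a quadratic cost. At the mean-field level the state solves
\begin{equation}\label{eq:mf}
\d X_t=\big(A_t+b(X_t,\mu_t)\big)\,\d t,\qquad b(x,\mu)=-\nabla U(x)+\int\frac{x-y}{|x-y|^3}\,\mu(\d y),
\end{equation}
where $\mu_t$ is the law of $X_t$ and $U$ is a confining potential. We denote by $\Theta_T$ the infimum of
\begin{equation}\label{eq:cost}
\E\int_0^T\Big(\frac{|A_t|^2}{2}+\cV(X_t)\Big)\d t .
\end{equation}
This problem is meant to describe $N$ charges steered by a central planner,
\begin{equation}\label{eq:N}
\d X^i_t=\Big(A^i_t-\nabla U(X^i_t)+\frac1N\sum_{j\ne i}\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|^3}\Big)\d t+\sqrt{2\sigma_N}\,\d W^i_t,
\end{equation}
with independent initial positions and a diffusion coefficient $\sigma_N\ge0$ that tends to zero. Let $\Theta^N_T$ be the infimum of
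\begin{equation}\label{eq:costN}
\frac1N\sum_{i=1}^N\E\int_0^T\Big(\frac{|A^i_t|^2}{2}+\cV(X^i_t)\Big)\d t .
\end{equation}
The convergence problem asks whether $\Theta^N_T\to\Theta_T$.\\

For regular drifts the answer is positive in great generality, both with noise \cite{Lacker,DPT} and without it \cite{FLOS,CLOS}. Rates of convergence are studied in \cite{DDJ,Munoz}. De Vecchi and Rigoni \cite{DVR} treat H\"older drifts at fixed noise, for finite horizon and Schr\"odinger type costs; see also \cite{HT}. They rewrite the cost in Benamou--Brenier form and pass to the limit in each term. For Lipschitz drifts, Pesce \cite{Pesce} shows that any vanishing noise leads to the noiseless problem.

The known results for singular repulsion suggest the same answer. Without control, the Coulomb gradient flow converges to its mean-field limit for well-prepared data \cite{Serfaty}; see also \cite{NS}. The closest earlier work that we know is by Hess-Childs \cite{HC}. For sub-Coulomb interactions at fixed noise he proves the large deviation upper bound, which corresponds to the lower bound on the cost, and a partial converse.\\

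We show that for the Coulomb force the answer is negative when $\sigma_N\le N^{-2}$, and in particular for deterministic particles. The gap occurs for every confining potential, with independent initial data and smooth linear running costs, and it can be infinite (Theorem \ref{thm:main}). The limit equation itself fails. After an initial phase of bounded cost, the particles can keep a non-equilibrium density at rest with a vanishing control (Theorem \ref{thm:freeze}). On the other hand, a noise $\sigma_N\ge N^{-\theta}$ with $\theta<1/4$ restores the equation and the lower bound on the cost (Theorem \ref{thm:noise}). Thus the particle problem has a transition at a polynomially small noise. We do not determine its exponent, and in the second regime we do not prove convergence of the values.\\

The idea is the following. In Benamou--Brenier form the cost contains the mean square force, and this term is not lower semicontinuous. Place the particles along closed curves $\Gamma(u)$, at parameter spacing $\log N/N$. Each curve carries a mass of order $1/\log N$, but its self-force is amplified by a logarithm, as in the localized induction approximation for vortex lines \cite{AH}. The self-force converges to $-\frac{\d}{\d u}(\dot\Gamma/|\dot\Gamma|^3)$, so each curve behaves like a compressed arch and can bear a load. The equilibrium equation for such arches is Hamiltonian, and its invariant measures produce densities that are held up by arches. The same logarithm keeps the cost of assembling them bounded.

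It remains to show that the mean-field dynamics cannot imitate this construction. For that we use a variational argument of Eiderman, Nazarov and Volberg \cite{ENV}. Combined with a Fisher information bound, which is used for singular forces in \cite{FHM}, it also gives the result for stronger noise.

\section{Background, notation and preliminary results}

We set $g(x)=|x|^{-1}$ and $K(x)=-\nabla g(x)=x/|x|^3$, with $g(0)=|K(0)|=+\infty$. Balls $B(x,r)$ are closed, and $W_1$ is the $1$-Wasserstein distance. For a configuration $x\in(\R^3)^N$ of distinct points we write
\[
x_{ij}=x_i-x_j,\qquad \mu_x=\frac1N\sum_i\delta_{x_i},\qquad F_i(x)=\frac1N\sum_{j\neq i}K(x_{ij}).
\]
For $N$-tuples we use $\|z\|_p=(\frac1N\sum_i|z_i|^p)^{1/p}$ and $\|z\|=\|z\|_2$.

\subsection*{Entropy and Fisher information}

For a probability density $\rho$ on $\R^n$, let $\mathcal H(\rho)=\int\rho\log\rho$ and $\mathcal I(\rho)=4\int|\nabla\sqrt\rho|^2$. The following standard bound comes from \cite[Theorem 7.4.1]{BKRS} and the chain rule for the entropy \cite[Chapter 10]{AGS}; see \cite[Section 2]{DVR}.

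\begin{prop}\label{prop:fisher}
Let $\d Z_t=\beta_t\d t+\sqrt{2\sigma}\,\d W_t$ in $\R^n$, with $\sigma>0$ and $\E\int_0^T|\beta_t|^2\d t<\infty$. Suppose that $Z_0$ has finite entropy and second moment. Then $Z_t$ has a density $\rho_t$, and
\[
\sigma^2\int_0^T\mathcal I(\rho_t)\,\d t\le2\sigma\big(\mathcal H(\rho_0)-\mathcal H(\rho_T)\big)+\E\int_0^T|\beta_t|^2\d t .
\]
\end{prop}

\subsection*{Two estimates on the Coulomb field}

The first estimate concerns measures for which the force is an absolutely convergent integral. Its proof is the argument of \cite{ENV} (see also \cite{NTV}), applied to a single ball.

\begin{lemma}\label{lem:env}
Let $1<p\le2$ and $\alpha=2p/(p+1)>1$. Let $\mu$ be a probability measure with $|K|*\mu\in L^p(\mu)$, and put $m=\|K*\mu\|_{L^p(\mu)}^{1/2}$. Then, for all $x$ and $r$,
\[
\mu(B(x,r))\le C_p(mr)^\alpha,\qquad g*\mu(x)\le C_p\,m .
\]
\end{lemma}

\begin{proof}
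The second bound follows from the first, since $g*\mu(x)=\int_0^\infty\mu(B(x,r))r^{-2}\d r$. Write $J(\mu)=\int|K*\mu|^p\d\mu$. By translation and scaling it suffices to prove $\mu(B(0,1))^{p+1}\le CJ(\mu)$.

The field of the uniform probability on $B(0,\eps)$ is $K_\eps(z)=z/\max(|z|,\eps)^3$. It satisfies $|K_\eps(z+z')|\le4|K(z)|$ for $|z'|\le\eps$. By dominated convergence, the convolutions $\mu_\eps$ of $\mu$ with these probabilities satisfy $J(\mu_\eps)\to J(\mu)$. We may therefore assume that $\mu$ has a bounded density.

Let $w(x)=(1+|x|^2)^{-p}$ and $M=\int w\,\d\mu$, and fix $J'>J(\mu)$. We minimize
\[
\Phi(a)=J(a\mu)+J'\|a\|_{L^\infty(\mu)}\qquad\text{over } a\ge0\text{ with }\int wa\,\d\mu=M .
\]
Since $\Phi(1)\le2J'$, we may restrict to $a\le2$. Under weak-$*$ convergence of $a$, the fields $K*(a\mu)$ converge pointwise and boundedly. Hence a minimizer $a$ exists. Put $\nu=a\mu$ and $E=K*\nu$.

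For a ball $B$, compare $a$ with $(1-t\int_Bw\,\d\nu/M)^{-1}(1-t\mathbf 1_B)a$ and let $t\downarrow0$. Since $J$ is homogeneous of degree $p+1$ and $w\le1$, we obtain
\[
\int_B\big(|E|^p+Q\big)\d\nu\le\frac{2(p+1)J'}{M}\,\nu(B),\qquad Q(y)=p\int|E(x)|^{p-2}E(x)\cdot K(x-y)\,\nu(\d x).
\]
The function $|E|^p+Q$ is continuous, vanishes at infinity and is subharmonic outside the support of $\nu$. By the maximum principle it is at most $2(p+1)J'/M$ on all of $\R^3$.

The function $\psi=(1+|x|^2)^{-p-1/2}$ is integrable, and $|\nabla w|\le C\psi$. Newton's theorem gives $|K*\psi|^p\le Cw$. Using $\operatorname{div}E=4\pi\nu$ and H\"older's inequality, we find
\[
M^p\le C\int|E|^p\psi\,\d x\le\frac{CJ'}M+C\int|E|^{p-1}|K*\psi|\,\d\nu\le\frac{CJ'}M+C(J')^{1-1/p}M^{1/p}.
\]
Multiplying by $M$ and applying Young's inequality gives $M^{p+1}\le CJ'$. Finally $\mu(B(0,1))\le2^pM$, and we let $J'\downarrow J(\mu)$.
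\end{proof}

For point charges we have instead a bound with $\alpha=1$, which allows filaments.

\begin{lemma}\label{lem:linear}
If a ball $B(z,r)$ contains $n$ points of a configuration $x$, then $n-1\le2Nr\|F(x)\|^{1/2}$.
\end{lemma}

\begin{proof}
The field $\xi(y)=(y-z)/\max(|y-z|,r)$ is monotone and bounded by $1$. Hence
\[
\|F\|\ge\frac1N\sum_iF_i\cdot\xi(x_i)=\frac1{2N^2}\sum_{i\ne j}K(x_{ij})\cdot\big(\xi(x_i)-\xi(x_j)\big)\ge\frac{n(n-1)}{4N^2r^2}.\qedhere
\]
\end{proof}

\section{Formulation of the problem}

\subsection{The mean-field problem}

\begin{assumptions}
The following conditions are in force throughout.
\begin{itemize}
\item[$(\mathcal QU)$] $U\ge0$ is smooth, $\nabla^2U$ is bounded, and $x\cdot\nabla U(x)\ge c_0|x|^2-C_0$ for some $c_0,C_0>0$.
\item[$(\mathcal Q\mu)$] The initial law $\mu_0$ has a bounded density and compact support.
\item[$(\mathcal{QV})$] $\cV$ is continuous and has at most quadratic growth.
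\end{itemize}
\end{assumptions}

In particular $c|x|^2-C\le U(x)\le C(1+|x|^2)$. We use the Eulerian form of \eqref{eq:mf}. A pair $(\mu_t,A_t)_{t\in[0,T]}$ is admissible if $\mu$ is a continuous curve in $\mathcal P_2(\R^3)$ starting at $\mu_0$, both $A_t$ and $|K|*\mu_t$ belong to $L^2(\mu_t\,\d t)$, and
\[
\partial_t\mu_t+\operatorname{div}\big((A_t+b(\cdot,\mu_t))\mu_t\big)=0 .
\]
This class contains all solutions with uniformly bounded density and finite cost. We let $\Theta_T$ be the infimum of $\int_0^T\!\int(\frac12|A_t|^2+\cV)\,\d\mu_t\,\d t$ over admissible pairs. By conditioning on $X_t$ and the superposition principle \cite[Theorem 8.2.1]{AGS}, this agrees with the formulation \eqref{eq:mf}--\eqref{eq:cost} under the same integrability conditions. The energy is
\[
\cE(\mu)=\int U\,\d\mu+\frac12\iint g(x-y)\,\mu(\d x)\mu(\d y).
\]

We also need the Dawson--G\"artner action \cite{DG}, which makes sense for every curve of finite energy. For $\phi\in C_c^\infty((t_0,T)\times\R^3)$ put
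\[
L_\phi(\mu)=-\int_{t_0}^T\Big[\int(\partial_t\phi-\nabla U\cdot\nabla\phi)\,\d\mu_t+\frac12\iint_{x\neq y}K(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)\,\d\mu_t\,\d\mu_t\Big]\d t,
\]
and $\cJ_{t_0,T}(\mu)=\sup_\phi\{L_\phi(\mu)-\frac12\int_{t_0}^T\!\int|\nabla\phi|^2\d\mu_t\,\d t\}$. This is the least control cost for which $\mu$ solves the equation in the weak sense. For a constant curve equal to a bounded, compactly supported density $\nu$, the drift is a gradient, and so
\begin{equation}\label{eq:Jconst}
\cJ_{t_0,T}(\nu)=\frac{T-t_0}2\int|b(x,\nu)|^2\nu(\d x).
\end{equation}

\subsection{The $N$-particle problem}

Let $b^N_i(x)=-\nabla U(x_i)+F_i(x)$. An admissible control is a collision-free weak solution of \eqref{eq:N}, on any filtered probability space, with $X_0\sim\mu_0^{\otimes N}$, progressively measurable $A$, and $\E\int_0^T\|A_t\|^2\d t<\infty$. We write $\mu^N_t=\mu_{X_t}$, and $\Theta^N_T$ for the infimum of \eqref{eq:costN}. The discrete energy is
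\[
\cE^N(x)=\frac1N\sum_iU(x_i)+\frac1{2N^2}\sum_{i\ne j}g(x_{ij}).
\]

\subsection{Statement of the main results}

\begin{thm}\label{thm:main}
Let $0\le\sigma_N\le N^{-2}$. There are $R_0,\lambda_0>0$, depending only on $U$, with the following properties.
\begin{itemize}
\item[i)] Let $\cV\ge0$ have compact support, with $v_0=\inf_{B(0,R_0)}\cV>0$. Then, for all large $T$,
\[
\limsup_{N\to\infty}\Theta^N_T\le CT^{2/5},\qquad\text{whereas}\qquad\Theta_T\ge\tfrac12\min(1,v_0)\,T-\cE(\mu_0).
\]
\item[ii)] Let $\cV(x)=-\lambda|x|^2$ with $0<\lambda\le\lambda_0$. Then $\Theta_T$ is finite for every $T$, whereas
\[
\lim_{N\to\infty}\Theta^N_T=-\infty\qquad\text{for every }T\ge1+C/\lambda .
\]
\end{itemize}
The constant $C$ depends only on $U$ and $\mu_0$, and in case i) on $\cV$.
\end{thm}

The upper bounds come from a statement about trajectories, which does not depend on how the mean-field problem is formulated.

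\begin{dfn}\label{def:sus}
A bounded, compactly supported probability density $\nu$ is \emph{sustainable} if there is a stationary process $(\gamma(u))_{u\in\R}$, with $C^2$ paths and $\dot\gamma\ne0$, such that
\[
\frac{\d}{\d u}K(\dot\gamma)=b(\gamma,\nu),\qquad\gamma(0)\sim\nu,\qquad\kappa:=\big(\E|\dot\gamma(0)|^{-2}\big)^{1/2}<\infty .
\]
\end{dfn}

\begin{thm}\label{thm:freeze}
Let $0\le\sigma_N\le N^{-2}$, and let $\nu$ be sustainable and supported in $B(0,R)$, $R\ge1$. For every $T>1$ there are admissible controls such that
\[
\limsup_{N\to\infty}\E\int_0^1\|A_t\|^2\d t\le C(R^2+\kappa),\qquad\lim_{N\to\infty}\E\int_1^T\|A_t\|^2\d t=0,
\]
and $\sup_{1\le t\le T}W_1(\mu^N_t,\nu)\to0$ in probability. The constant $C$ depends only on $U$, $\mu_0$ and an upper bound for $\|\nu\|_\infty$.
\end{thm}

Proposition \ref{prop:poly} provides, for every $U$, sustainable densities for which \eqref{eq:Jconst} is positive. For these, the inequality in part i) below is false when $\sigma_N\le N^{-2}$.

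\begin{thm}\label{thm:noise}
Let $\sigma_N\to0$ and $\sigma_N\ge N^{-\theta}$, with $0<\theta<1/4$.
\begin{itemize}
\item[i)] Consider admissible controls with $\sup_N\E\int_0^T\|A_t\|^2\d t<\infty$. Suppose that $\sup_{t_0\le t\le T}W_1(\mu^N_t,\mu_t)\to0$ in probability, for a deterministic continuous curve $\mu$. Then $\cE(\mu_t)$ is bounded on $[t_0,T]$, and
\[
\liminf_{N\to\infty}\frac12\,\E\int_{t_0}^T\|A_t\|^2\d t\ge\cJ_{t_0,T}(\mu).
\]
\item[ii)] There is $R_\theta$, depending on $U$ and $\theta$, such that for every bounded $\cV\ge0$, with $v_0=\inf_{B(0,R_\theta)}\cV$,
\[
\liminf_{N\to\infty}\Theta^N_T\ge\tfrac12\min(1,v_0)\,T-\cE(\mu_0).
\]
\end{itemize}
\end{thm}

\section{Benamou--Brenier formulation and the mean-field value}

\begin{prop}\label{prop:BB}
For an admissible pair, with velocity $w_t=A_t+b(\cdot,\mu_t)$,
\begin{equation}\label{eq:BB}
\frac12\int_0^T\!\!\int|A_t|^2\d\mu_t\,\d t=\frac12\int_0^T\!\!\int\big(|w_t|^2+|b(\cdot,\mu_t)|^2\big)\d\mu_t\,\d t+\cE(\mu_T)-\cE(\mu_0).
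\end{equation}
For an admissible $N$-particle control,
\begin{equation}\label{eq:BBN}
\frac12\,\E\int_0^T\|A_t\|^2\d t\ge\frac12\,\E\int_0^T\|b^N(X_t)\|^2\d t-\cE(\mu_0)-C\sigma_NT .
\end{equation}
Moreover, if $\E\int_0^T\|A_t\|^2\d t$ is bounded in $N$, then so are $\E\sup_{t\le T}\cE^N(X_t)$ and $\E\int_0^T\|F(X_t)\|^2\d t$. The control $A=0$ is admissible.
\end{prop}

\begin{proof}
Apply the chain rule to the energy with $g$ replaced by $g_\eps=(|x|^2+\eps^2)^{-1/2}$. Since $g_\eps\uparrow g$ and $|\nabla g_\eps|\le|K|$, we may let $\eps\to0$. This gives $\cE(\mu_T)-\cE(\mu_0)=-\iint b\cdot w_t\,\d\mu_t\,\d t$, which is equivalent to \eqref{eq:BB}.

Since $g$ is harmonic away from the origin, It\^o's formula and Young's inequality give
\[
\cE^N(X_t)+\frac12\int_0^t\|b^N\|^2\d s\le\cE^N(X_0)+\frac12\int_0^t\|A_s\|^2\d s+C\sigma_Nt+M_t .
\]
Here $M$ is a local martingale with $\d\langle M\rangle_t=2\sigma_NN^{-1}\|b^N\|^2\d t$, and $\E\,\cE^N(X_0)\le\cE(\mu_0)$. Localization yields \eqref{eq:BBN}, and Doob's inequality yields the bound on the supremum. The bound on $F$ follows from $\|F\|\le\|b^N\|+C(1+\cE^N)^{1/2}$. For $A=0$, the same estimate for the stopped process excludes collisions and explosion.
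\end{proof}

In the next lemma, $\mu\in\mathcal P_2(\R^3)$ either satisfies $|K|*\mu\in L^2(\mu)$ or is an empirical measure, in which case self-interaction is omitted. We write $\|\cdot\|$ for the norm of $L^2(\mu)$.

\begin{lemma}\label{lem:virial}
Suppose that $\iint_{x\ne y}g(x-y)\,\d\mu\,\d\mu\le C'(1+\|K*\mu\|)^{1/2}$. Then there is $C_1$, depending only on $U$ and $C'$, such that
\begin{equation}\label{eq:virial}
\int|x|^2\d\mu\le C_1\big(1+\|b(\cdot,\mu)\|^2\big).
\end{equation}
If moreover $\cV\ge0$, and $\cV\ge v_0$ on $B(0,2\sqrt{C_1})$, then $\frac12\|b(\cdot,\mu)\|^2+\int\cV\,\d\mu\ge\frac12\min(1,v_0)$.
\end{lemma}

\begin{proof}
Let $S^2=\int|x|^2\d\mu$. By symmetrization, $\int x\cdot K*\mu\,\d\mu=\frac12\iint_{x\neq y}g\,\d\mu\,\d\mu$. Hence
\[
c_0S^2-C_0\le\int x\cdot\nabla U\,\d\mu\le C'\big(1+\|b\|+C(1+S)\big)^{1/2}+S\|b\|,
\]
and Young's inequality gives \eqref{eq:virial}. For the last claim, either $\|b\|\ge1$ or $S^2\le2C_1$. In the second case $\mu(B(0,2\sqrt{C_1}))\ge\frac12$.
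\end{proof}

\begin{cor}\label{cor:lower}
The assertions on $\Theta_T$ in Theorem \ref{thm:main} hold.
\end{cor}

\begin{proof}
By Lemma \ref{lem:env} with $p=2$, Lemma \ref{lem:virial} applies to $\mu_t$ for almost every $t$, with a universal $C'$. Set $R_0=2\sqrt{C_1}$ and $\lambda_0=1/(2C_1)$. In case i) the bound follows from \eqref{eq:BB} and $\cE\ge0$. In case ii), \eqref{eq:virial} gives $\frac12\|b\|^2-\lambda\int|x|^2\d\mu_t\ge-\frac12$, so that $\Theta_T\ge-T/2-\cE(\mu_0)$. The constant curve $\mu_0$, with $A=-b$, shows that $\Theta_T<\infty$.
\end{proof}

\section{Existence of filament equilibria}

\subsection{Sustainable densities}

\begin{prop}\label{prop:poly}
For every large $R$ there is a sustainable density $\nu_R$ such that
\[
\operatorname{supp}\nu_R\subset B(0,CR),\qquad\|\nu_R\|_\infty\le CR^{-3},\qquad\kappa\le R^2,\qquad\int|b(\cdot,\nu_R)|^2\d\nu_R>0 .
\]
\end{prop}

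\begin{proof}
Let $\mathcal S$ be the set of probability densities bounded by $1$ and supported in $\{U\le R^2\}$. For $\nu\in\mathcal S$ put $U_\nu=U+g*\nu$, and note that $0\le g*\nu\le C$. Consider the map
\[
\nu\longmapsto Z_\nu^{-1}(R^2-U_\nu)_+^6,
\]
where $Z_\nu$ is the normalizing constant. For large $R$ we have $Z_\nu\ge cR^{15}$, so the image is bounded by $CR^{-3}\le1$. The map is continuous and compact from $\mathcal S\subset L^2$ into itself. By Schauder's theorem it has a fixed point $\nu$. This density is Lipschitz, so $U_\nu\in C^2$. Since $\nu$ is a non-constant function of $U_\nu$, the drift $b=-\nabla U_\nu$ is not zero $\nu$-almost everywhere.

With $\xi=K(\dot\gamma)$, the equation in Definition \ref{def:sus} reads $\dot\gamma=\xi|\xi|^{-3/2}$, $\dot\xi=-\nabla U_\nu(\gamma)$. This is the Hamiltonian system for
\[
H(x,\xi)=2|\xi|^{1/2}+U_\nu(x)\qquad\text{on }\{\xi\neq0\}.
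\]
Start it from the normalized Lebesgue measure on the bounded set $\{H<R^2\}$. The $x$-marginal of this measure is proportional to $(R^2-U_\nu)_+^6$, so it equals $\nu$. Also $|\dot\gamma|^{-2}=|\xi|\le R^4$.

It remains to check that almost every orbit is global. An orbit can end only by reaching $\xi=0$. Since $|\dot\xi|$ is bounded, an orbit going from $|\xi|>2\delta$ to $|\xi|=\delta$ spends a time at least $c\delta$ in $\{|\xi|\le2\delta\}$. That set has measure $O(\delta^3)$, and the flow preserves measure. Hence the initial points whose orbits reach $|\xi|\le\delta$ in a given bounded time interval have measure $O(\delta^2)$. The flow is thus defined almost everywhere, and it gives a stationary process.
\end{proof}

For the rest of this section and in Section \ref{sec:path}, $\nu$ is a sustainable density supported in $B(0,R)$.

\begin{lemma}\label{lem:loop}
For every $\eps'>0$ there is a smooth embedded closed curve $\Gamma\colon\R/P\Z\to B(0,R+1)$, with $\dot\Gamma\ne0$, such that the law $\nu_\Gamma$ of $\Gamma(u)$ for uniform $u$ satisfies $W_1(\nu_\Gamma,\nu)<\eps'$, and
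\[
\frac1P\int_0^P\Big|\frac{\d}{\d u}K(\dot\Gamma)-b(\Gamma,\nu)\Big|^2\d u<\eps',\qquad\frac1P\int_0^P|\dot\Gamma|^{-2}\d u<\kappa^2+1 .
\]
\end{lemma}

\begin{proof}
Fix a small $\tau>0$. Choose $n$ so that $(\gamma(0),\dot\gamma(0))$ belongs to $\mathcal K=B(0,R)\times\{1/n\le|v|\le n\}$ with probability at least $1-\tau$. For $S>0$, condition $\gamma|_{[0,S]}$ on the event that $(\gamma,\dot\gamma)\in\mathcal K$ at both ends. This event has probability at least $1-2\tau$. Under the conditioned law, the mean occupation measure is within $2\tau$ of $\nu$ in total variation. The mean of $S^{-1}\int_0^S|\dot\gamma|^{-2}$ is at most $\kappa^2/(1-2\tau)$.

By compactness, any two points of $\mathcal K$ can be joined by a $C^2$ arc of parameter length $1$ in the interior of $B(0,R+1)$, with speed, inverse speed and acceleration bounded in terms of $n$ and $R$. Take many independent conditioned segments and join them cyclically by such arcs. The equation holds exactly on the segments, and the arcs take a fraction $1/(S+1)$ of the period. By the law of large numbers, some realization satisfies the three inequalities if $\tau$ is small and then $S$ is large.

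The resulting curve is $C^1$ and piecewise $C^2$. The inequalities survive a mollification, which converges in $C^1\cap H^2$. They also survive a small generic perturbation, which makes a curve in $\R^3$ embedded.
\end{proof}

\subsection{Discrete filaments}

Fix $\eps\in(0,1)$, and let $\chi_\eta$ be a smooth probability density supported in $B(0,\eta)$. Choose first $\eta<\eps$ and then $\eps'<\eps^2$ so small that, with $\Gamma$ as in Lemma \ref{lem:loop}, the density $\nu'=\chi_\eta*\nu_\Gamma$ satisfies
\begin{equation}\label{eq:nuprime}
\|\nu'\|_\infty\le\|\nu\|_\infty+1,\qquad W_1(\nu',\nu)\le2\eps,\qquad\sup_{|x|\le R+1,\ |y|\le\eta}|b(x+y,\nu')-b(x,\nu)|\le\eps .
\end{equation}
This is possible because $K*\nu$ is uniformly continuous, and $\chi_\eta$ and $K*\chi_\eta$ are Lipschitz.

From now on, $c_*,C_*$ and the terms $o(1)$ may depend on $\Gamma$, $\eta$ and $R$. Constants $c,C$ depend only on $U$, $\mu_0$ and a bound for $\|\nu\|_\infty$. Since $\Gamma$ is embedded, $|\Gamma(u)-\Gamma(u')|\ge c_*|u-u'|$, with the periodic distance on the right. Put
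\[
k=\lfloor P^{-1}\log N\rfloor,\qquad h=N^{-1}\log N,\qquad\delta=k^{-3}.
\]
Divide the particles into $k$ groups, called filaments, of sizes $n_f\in\{\lfloor N/k\rfloor,\lceil N/k\rceil\}$. Then $h_f:=P/n_f=h(1+o(1))$. For the particle $i=(f,l)$, with $l\in\Z/n_f\Z$, we set
\[
u_i=lh_f,\qquad y_i=\Gamma(u_i)+Y_f,
\]
where the translations $Y_f\in B(0,\eta)$ are to be chosen. We write $j\sim i$ if $j\neq i$ is on the same filament as $i$, and $j\not\sim i$ if it is on another one.

\begin{prop}\label{prop:fil}
For large $N$ the translations can be chosen so that the curves $\Gamma+Y_f$ are at mutual distance at least $\delta$, and
\[
W_1(\mu_y,\nu)\le2\eps+o(1),\qquad\|b^N(y)\|\le2\eps+o(1),\qquad\|\Psi\|\le C,
\]
where $\Psi_i=\frac1N\sum_{j\not\sim i}|y_{ij}|^{-2}$.
\end{prop}

\begin{proof}
We take the $Y_f$ independent with density $\chi_\eta$ and show that everything holds with probability tending to one. The $\delta$-neighbourhood of the surface $\{\Gamma(u)-\Gamma(u')\}$ has volume at most $C_*\delta$. So the separation fails with probability at most $C_*k^2\delta\to0$. By the law of large numbers, $W_1(\mu_y,\nu')\to0$ in probability.

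\emph{The other filaments.} Let $L$ be $K$ or $|K|$. When the curves are separated, we may replace $L$ by $L_\delta=L\mathbf 1_{\{|z|\ge\delta\}}$ in sums over $j\not\sim i$. Given the translation of the filament of $i$, the contributions $T_f=\frac1N\sum_{j\in f}L_\delta(y_{ij})$ of the other filaments are independent.

A ball of radius $r\ge\delta$ contains at most $C_*rN/k$ points of one filament. Hence $|T_f|\le C_*/(k\max(d,\delta))$, where $d$ is the distance from $y_i$ to $\Gamma+Y_f$. Since $\PP(d\le r)\le C_*r^2$, the variance of $\sum_fT_f$ is at most $C_*k^{-1}\log k$. Its mean is $\frac1N\sum_{j\not\sim i}(L_\delta*\chi_\eta)(y_i-\Gamma(u_j))$, a Riemann sum that equals $L*\nu'(y_i)+o(1)$ uniformly in $i$. Therefore
\begin{equation}\label{eq:others}
\Big\|\Big(\frac1N\sum_{j\not\sim i}L(y_{ij})-L*\nu'(y_i)\Big)_i\Big\|\longrightarrow0\quad\text{in probability}.
\end{equation}
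For $L=|K|$, this and \eqref{eq:nuprime} give the bound on $\Psi$.

\emph{The filament of $i$.} We have $\Gamma(u\pm\tau)-\Gamma(u)=\pm\tau\dot\Gamma(u\pm\tau/2)+O(\tau^3)$, and $K$ is odd and homogeneous of degree $-2$. So, uniformly for $0<\tau\le P/2$,
\[
K\big(\Gamma(u)-\Gamma(u+\tau)\big)+K\big(\Gamma(u)-\Gamma(u-\tau)\big)=-\frac1\tau\,\frac{\d}{\d u}K(\dot\Gamma(u))+O(1).
\]
Sum over $\tau=qh_f$ with $1\le q<n_f/2$. Since $\log n_f/(Nh_f)\to1$ and $n_f/N\to0$, we get
\[
\frac1N\sum_{j\sim i}K(y_{ij})=-\frac{\d}{\d u}K(\dot\Gamma)(u_i)+o(1)
\]
uniformly in $i$. Together with \eqref{eq:others}, this shows that $b^N_i(y)$ equals $b(y_i,\nu')-\frac{\d}{\d u}K(\dot\Gamma)(u_i)$, up to an error $o(1)$ in the norm $\|\cdot\|$. We conclude by \eqref{eq:nuprime} and Lemma \ref{lem:loop}.
\end{proof}

We fix such translations, so that $y$ is deterministic.

\section{Non-convergence of the $N$-particle approximation}

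\subsection{A path from independent samples to the filaments}\label{sec:path}

We measure the force without using any cancellation, through
\[
G(x)=\Big\|\Big(\frac1N\sum_{j\ne i}|x_{ij}|^{-2}\Big)_i\Big\| .
\]
The path has two parts. The first carries $X_0$ to a thickened version of the filaments, and the second contracts the thickness to zero. We begin with the second part.

The vector $\beta=(2^{1/3},2^{2/3})$ is badly approximable, that is, $\operatorname{dist}(q\beta,\Z^2)\ge cq^{-1/2}$ for all integers $q\ge1$ \cite[Chapter II]{Schmidt}. On the filament $f$, let $\beta_f=\lfloor n_f\beta\rfloor/n_f$ and $\zeta_l=\frac12\{l\beta_f\}\in[0,\frac12)^2$. Integer and fractional parts are taken componentwise. The sequence $\zeta_l$ is $n_f$-periodic. Since $|\beta_f-\beta|\le2/n_f$, after decreasing $c$ we have
\begin{equation}\label{eq:dioph}
|\zeta_{l+q}-\zeta_l|\ge cq^{-1/2}\qquad\text{for }1\le q\le cn_f^{2/3}.
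\end{equation}
Let $e_1,e_2$ be a smooth periodic orthonormal frame of the normal planes of $\Gamma$. For $i=(f,l)$ put
\[
x_i(a)=y_i+a\big(\zeta_l^1e_1(u_i)+\zeta_l^2e_2(u_i)\big),\qquad0\le a\le a_1:=\delta/4 .
\]

\begin{lemma}\label{lem:contract}
For large $N$ and $i\neq j$, we have $|x_{ij}(a)|\ge c_*h$ and $|x_{ij}(a_1)|\ge s:=k^{-3}N^{-1/3}$. Moreover
\[
\int_0^{a_1}G(x(a))\,\d a\le C(1+\kappa).
\]
\end{lemma}

\begin{proof}
If $j\not\sim i$, then $|x_{ij}(a)|\ge|y_{ij}|/2\ge\delta/2$. These pairs contribute at most $4\|\Psi\|$ to $G$.

Let $i=(f,l)$ and $j=(f,l+q)$ with $0<|q|\le n_f/2$, and put $\ell=|\dot\Gamma(u_i)|h_f$. At $z=0$, the map $(u,z)\mapsto\Gamma(u)+z^1e_1(u)+z^2e_2(u)$ has orthogonal partial derivatives, of lengths $|\dot\Gamma|,1,1$. Since $a_1\to0$, there is $u_*>0$, depending on $\Gamma$, such that
\[
|x_{ij}(a)|^2\ge\tfrac14\big(q^2\ell^2+a^2|\zeta_{l+q}-\zeta_l|^2\big)\quad\text{if }|q|h_f\le u_*,
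\]
and $|x_{ij}(a)|\ge c_*$ otherwise. In particular $|x_{ij}(a)|\ge c_*|q|h$.

Suppose that $a>\ell$, and consider the points $(q\ell,a\zeta_{l+q})\in\R^3$. They are mutually separated by $c(a^2\ell)^{1/3}$. For index differences larger than $(a/\ell)^{2/3}$, this follows from the first coordinate. For smaller ones it follows from \eqref{eq:dioph}, which applies because $a/\ell=o(n_f)$. Taking $a=a_1$ gives $|x_{ij}(a_1)|\ge c_*(a_1^2h)^{1/3}\ge s$.

The points with $|q|<a/\ell$ lie within distance $2a$ of the point with $q=0$. By their separation, the sum of their inverse square distances from it is at most $Ca/(a^2\ell)$. The remaining points contribute at most $\sum_{|q|\ge a/\ell}(q\ell)^{-2}\le C/(a\ell)$. If instead $a\le\ell$, the whole sum is at most $C/\ell^2$. Since $Nh_f=(1+o(1))\log N$, we obtain
\begin{equation}\label{eq:own}
\frac1N\sum_{j\sim i}|x_{ij}(a)|^{-2}\le\frac{C}{|\dot\Gamma(u_i)|\,\log N\,\max(a,c_*h)}+\frac{C_*}k .
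\end{equation}
By Lemma \ref{lem:loop}, $\|(|\dot\Gamma(u_i)|^{-1})_i\|^2\le\kappa^2+1$ for large $N$. Finally, $\int_0^{a_1}\d a/\max(a,c_*h)\le(1+o(1))\log N$.
\end{proof}

For the first part of the path, put $\hat y=x(a_1)$ and
\[
\bar x(a)=(1-a)\hat y+aX_0,\qquad0\le a\le1 .
\]

\begin{lemma}\label{lem:gather}
For large $N$ we have $\E\int_0^1G(\bar x(a))\,\d a\le C$. Moreover, for $0<r\le1$,
\begin{equation}\label{eq:mindist}
\PP\Big(\min_{a,\ i\ne j}|\bar x_{ij}(a)|<r\Big)\le C_*N^2k^9r^2 .
\end{equation}
\end{lemma}

\begin{proof}
The points $\bar x_j(a)$ are independent. Each has a density bounded by $Ca^{-3}$ and supported in $B((1-a)\hat y_j,Ca)$. We claim that
\begin{equation}\label{eq:count}
\sum_{j\ne i}\PP\big(|\bar x_{ij}(a)|<r\big)\le CNk^9r^3\qquad\text{for all }r>0 .
\end{equation}
For $a\ge\frac12$ this follows from the density bound. For $a\le\frac12$, only indices with $|\hat y_{ij}|\le C\max(a,r)$ contribute. Since $\hat y$ is $s$-separated, there are at most $C(\max(a,r)/s)^3$ of them. Each contributes at most $C\min(1,r/a)^3$, and $s^{-3}=Nk^9$. This proves the claim.

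If a pair comes within distance $r$, it stays within $2r$ on an interval of $a$ of length $c_*r$. Integrating \eqref{eq:count} in $a$ and summing over $i$ gives \eqref{eq:mindist}.

Split the sum defining $G$ at the distance $r=N^{-2/3}$. For the near part we use $\|z\|\le N^{-1/2}\sum_i|z_i|$. By \eqref{eq:count}, its expected norm is at most $CN^{1/2}k^9r\to0$.

For the far part we expand the square. By \eqref{eq:count}, the diagonal terms contribute at most $Ck^9/(Nr)\to0$. The off-diagonal terms factorize given $\bar x_i(a)$, and
\[
\E\big[|\bar x_{ij}(a)|^{-2}\,\big|\,\bar x_i(a)\big]\le C\max\big(a,(1-a)|\hat y_{ij}|\big)^{-2}.
\]
Hence $\E\,G(\bar x(a))\le C$ for $a\ge\frac12$. For $a\le\frac12$ we get
\[
\E\,G(\bar x(a))\le C\Big\|\Big(\frac1N\sum_{j\ne i}\max(a,|\hat y_{ij}|)^{-2}\Big)_i\Big\|+o(1).
\]
The terms with $j\not\sim i$ contribute at most $C\|\Psi\|$. The terms with $j\sim i$ contribute at most $C_*/(k\max(a,a_1))$. For $a\le a_1$ this follows from \eqref{eq:own}, and for $a\ge a_1$ from $|\hat y_{ij}|\ge c_*|q|h$. The integral of this last bound is at most $C_*k^{-1}\log k\to0$.
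\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:freeze}]
Fix $\eps$ as above. We define a reference path $z_t$, which is a function of $X_0$. It runs through $\bar x(a)$ from $a=1$ to $a=0$, at speed $|\dot a|=2(1+G/R)$. It then runs through $x(a)$ from $a=a_1$ to $a=0$, at speed $|\dot a|=R+G$. After that it stays at $y$.

The path reaches $y$ at a time $t_*\le\frac12+a_1\le1$. It remains in $B(0,CR)^N$, and $\|\dot z_t\|\le C(R+G(z_t))$. By Lemmas \ref{lem:contract} and \ref{lem:gather},
\begin{equation}\label{eq:reach}
\E\int_0^{t_*}\big(R+G(z_t)\big)^2\d t=\frac R2\,\E\int_0^1\big(R+G(\bar x(a))\big)\d a+\int_0^{a_1}\big(R+G(x(a))\big)\d a\le C(R^2+\kappa).
\end{equation}

Next we confine the noise. Let $r_N=N^{-2}\log N$, and let $\psi>0$ be the first Dirichlet eigenfunction of $B(0,r_N)$, with eigenvalue $\pi^2/r_N^2$. Let
\[
\d Z^i_t=\vartheta^i_t\,\d t+\sqrt{2\sigma_N}\,\d W^i_t,\qquad\vartheta^i_t=2\sigma_N\nabla\log\psi(Z^i_t),\qquad Z^i_0=0 .
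\]
By It\^o's formula, $\log\psi(Z^i_t)$ has drift $\sigma_N(|\nabla\log\psi|^2-\pi^2/r_N^2)$. It is also bounded above by its initial value. Localization shows that $Z^i$ never reaches the boundary, and that
\[
\E\int_0^T|\vartheta^i_t|^2\d t\le\frac{4\pi^2\sigma_N^2T}{r_N^2}\le\frac{4\pi^2T}{(\log N)^2}\longrightarrow0 .
\]

Let $\Omega_N$ be the event that all distances along the reference path are at least $4r_N$. It depends only on $X_0$. By \eqref{eq:mindist} and Lemma \ref{lem:contract}, $\PP(\Omega_N)\to1$. Outside $\Omega_N$ we take $A=0$. On $\Omega_N$ we set
\[
X_t=z_t+Z_t,\qquad A_t=\dot z_t+\vartheta_t-b^N(X_t).
\]
This solves \eqref{eq:N}, and $A_t$ is a function of $t$, $X_0$ and $X_t$.

On $\Omega_N$ the distances in $X_t$ are at least half of those in $z_t$, so $\|b^N(X_t)\|\le CR+4G(z_t)$. By \eqref{eq:reach}, the cost up to time $t_*$ is at most $C(R^2+\kappa)+o(1)$. For $t\ge t_*$,
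\[
|b^N_i(X_t)-b^N_i(y)|\le Cr_N\Big(1+\frac1N\sum_{j\ne i}|y_{ij}|^{-3}\Big)\le C_*r_N\Big(\frac1{Nh^3}+\delta^{-3}\Big)\longrightarrow0 .
\]
By Proposition \ref{prop:fil}, $\limsup_N\E\int_{t_*}^T\|A_t\|^2\d t\le4\eps^2T$. On $\Omega_N$ we also have $W_1(\mu^N_t,\nu)\le2\eps+o(1)$ for all $t\ge1$. The constant $C$ does not depend on $\eps$, so we may let $\eps\to0$ slowly with $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Corollary \ref{cor:lower}, only the upper bounds remain. We apply Theorem \ref{thm:freeze} to the densities $\nu_R$ of Proposition \ref{prop:poly}. In case i),
\[
\limsup_N\Theta^N_T\le CR^2+\|\cV\|_\infty+T\int\cV\,\d\nu_R\le C(R^2+TR^{-3}),
\]
and we choose $R=T^{1/5}$.

In case ii), the bound $\|\nu_R\|_\infty\le CR^{-3}$ implies $\int|x|^2\d\nu_R\ge cR^2$. Since $\cV\le0$, lower semicontinuity of the second moment and Fatou's lemma give
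\[
\limsup_N\Theta^N_T\le\big(C-c\lambda(T-1)\big)R^2 .
\]
If $T>1+C/(c\lambda)$, we conclude by letting $R\to\infty$.
\end{proof}

\section{The McKean--Vlasov equation under stronger noise}

In this section $N^{-\theta}\le\sigma_N\to0$, and the controls satisfy $\sup_N\E\int_0^T\|A_t\|^2\d t<\infty$. Fix $1<p<2-4\theta$ and $\alpha=2p/(p+1)$. The key point is that no energy hides at small scales. For $\delta>0$ put
\[
I_\delta(x)=\frac1{N^2}\sum_{i\ne j}g(x_{ij})\mathbf 1_{\{|x_{ij}|\le\delta\}}.
\]

\begin{prop}\label{prop:nodefect}
Outside a set of $(t,\omega)$ whose $\d t\otimes\PP$-measure tends to zero,
\[
I_\delta(X_t)\le N^{-1/2}+C_p\,m_t^\alpha\,\delta^{\alpha-1}\quad\text{for all }\delta>0,\qquad\text{where }m_t=(1+\|F(X_t)\|)^{1/2}.
\]
\end{prop}

\begin{proof}
Let $\eps=N^{-1/2}$, and define
\[
\varphi(r)=r^{-2}\min(1,\eps/r),\qquad D_i(x)=\frac1N\sum_{j\ne i}\varphi(|x_{ij}|).
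\]

\emph{Step 1: the bound holds whenever $\|D\|_p\le1$.} Let $\rho$ be obtained by spreading each charge uniformly over $B(x_i,\eps)$. With $K_\eps$ as in the proof of Lemma \ref{lem:env}, for $y\in B(x_i,\eps)$ and $j\neq i$ we have
\[
|K_\eps(y-x_j)-K(x_{ij})|\le C\varphi(|x_{ij}|).
\]
Indeed, both terms are at most $C|x_{ij}|^{-2}$ if $|x_{ij}|\le3\eps$, and otherwise the mean value theorem applies. The field of the $i$-th ball itself is at most $1/(N\eps^2)=1$. Hence
\[
\|K*\rho\|_{L^p(\rho)}\le\|F\|+1+C\|D\|_p\le Cm^2 .
\]
By Lemma \ref{lem:env}, $\mu_x(B(x_i,r))\le\rho(B(x_i,2r))\le C_p(mr)^\alpha$ for $r\ge\eps$. So the pairs with $\eps<|x_{ij}|\le\delta$ contribute at most $C_pm^\alpha\delta^{\alpha-1}$ to $I_\delta$. The pairs with $|x_{ij}|\le\eps$ contribute at most $\eps\|D\|_1\le\eps$.

\emph{Step 2: the set $\{\|D\|_p>1\}$ is small.} Let $\rho^N_t$ be the density of $X_t$. The second moments are bounded by Proposition \ref{prop:BB}, so $\mathcal H(\rho^N_T)\ge-CN$. Propositions \ref{prop:fisher} and \ref{prop:BB} then give
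\begin{equation}\label{eq:fisherN}
\frac1N\int_0^T\mathcal I(\rho^N_t)\,\d t\le C\sigma_N^{-2}.
\end{equation}

Fix $M\ge1$. Let $\mathcal G=\{\|F\|\le M^2\}$, $r_0=1/(2MN)$ and $\mu^{(i)}=\frac1N\sum_{j\ne i}\delta_{x_j}$. By Lemma \ref{lem:linear}, on $\mathcal G$ we have $\mu^{(i)}(B(x_i,r))\le2Mr$ for every $r$. In particular this mass vanishes for $r<r_0$. The same lemma shows that $\mathcal G$ is contained in
\[
\mathcal G_i=\big\{\mu^{(i)}(B(z,r))\le4Mr\ \text{ for all }z\text{ and all }r\ge r_0\big\},
\]
and this set does not depend on $x_i$. On $\mathcal G_i$ and for $r\ge r_0$, the function $S(z)=\mu^{(i)}(B(z,r))$ satisfies
\[
g*S(z)\le Cr^3\int\frac{\mu^{(i)}(\d y)}{\max(r,|z-y|)}\le C_Mr^3\log N .
\]
The classical inequality $\int(-\Delta u/u)\psi^2\le\int|\nabla\psi|^2$, with $u=g*S$, gives $4\pi\int S\psi^2\le\|g*S\|_\infty\int|\nabla\psi|^2$. We apply it to $\psi=\sqrt{\rho^N_t}$ as a function of $x_i$, and integrate over $\mathcal G_i$ in the other variables. Using \eqref{eq:fisherN}, we get for every $r>0$
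\[
\frac1N\sum_i\E\int_0^T\mathbf 1_{\mathcal G}\,\mu^{(i)}(B(X^i_t,r))^p\,\d t\le C_Mr^{p+2}\sigma_N^{-2}\log N .
\]
Now $D_i=\int_0^\infty|\varphi'(r)|\,\mu^{(i)}(B(x_i,r))\,\d r$, and $|\varphi'(r)|\le3r^{-3}\min(1,\eps/r)$. Since $1<p<2$, Minkowski's inequality gives
\[
\E\int_0^T\mathbf 1_{\mathcal G}\|D\|_p^p\,\d t\le C_M\sigma_N^{-2}\eps^{2-p}\log N\le C_MN^{2\theta-1+p/2}\log N\longrightarrow0 .
\]
By Proposition \ref{prop:BB}, the complement of $\mathcal G$ has $\d t\otimes\PP$-measure at most $CM^{-4}$. We let $N\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
i) Proposition \ref{prop:BB} and lower semicontinuity show that $\cE(\mu_t)$ is bounded. In particular $\mu_t$ has no atoms. For a test function $\phi$, It\^o's formula gives
\[
L_\phi(\mu^N)=\int_{t_0}^T\frac1N\sum_iA^i_t\cdot\nabla\phi(t,X^i_t)\,\d t+o(1)\le\frac12\int_{t_0}^T\Big(\|A_t\|^2+\int|\nabla\phi|^2\d\mu^N_t\Big)\d t+o(1),
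\]
where $o(1)$ tends to zero in probability. By Fatou's lemma, it suffices to show that $L_\phi(\mu^N)\to L_\phi(\mu)$ in probability.

The kernel of the double integral is continuous off the diagonal and bounded by $C_\phi\,g(x-y)$. Cut it off continuously at distance $\delta$. The outer part converges as $N\to\infty$. For $\mu$, the inner part vanishes as $\delta\to0$, by dominated convergence. For $\mu^N$ it is at most $C_\phi\int_0^TI_\delta(X_t)\,\d t$. By Proposition \ref{prop:nodefect},
\[
\int_0^TI_\delta(X_t)\,\d t\le TN^{-1/2}+C_p\,\delta^{\alpha-1}\int_0^T(1+\|F(X_t)\|)\,\d t+2\tau_N\sup_{t\le T}\cE^N(X_t),
\]
where $\tau_N$ is the time spent in the exceptional set, and $\E\,\tau_N\to0$. By Proposition \ref{prop:BB}, the right-hand side tends to zero in probability as $N\to\infty$ and then $\delta\to0$.

ii) The control $A=0$ shows that $\Theta^N_T\le T\|\cV\|_\infty$. Since $\cV\ge0$, almost optimal controls have bounded control cost. Outside the exceptional set, Proposition \ref{prop:nodefect} with $\delta=1/m_t$ gives
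\[
\frac1{N^2}\sum_{i\ne j}g(X^i_t-X^j_t)\le I_\delta(X_t)+\delta^{-1}\le C_p\,m_t .
\]
So Lemma \ref{lem:virial} applies, with $C'$ depending only on $p$. We set $R_\theta=2\sqrt{C_1}$ and conclude by \eqref{eq:BBN}.
\end{proof}

\section{On the Schr\"odinger type problem and some open questions}

The construction can be reversed in time. It therefore also applies to the noiseless version of the Schr\"odinger type problem of \cite{DVR}, in which the terminal law is prescribed.

\begin{cor}
Let $\sigma_N=0$, and let $\mu_{\rm fin}$ be a bounded, compactly supported probability density. Add the constraint $X_T\sim\mu_{\rm fin}^{\otimes N}$ to the particle problem, and $\mu_T=\mu_{\rm fin}$ to the mean-field problem. Then, for large $T$, the upper bounds on $\Theta^N_T$ in Theorem \ref{thm:main} and the lower bounds on $\Theta_T$ remain valid, with constants that also depend on $\mu_{\rm fin}$.
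\end{cor}

\begin{proof}
A constraint can only increase $\Theta_T$. When $\sigma_N=0$, the event $\Omega_N$ is not needed, because \eqref{eq:mindist} excludes collisions almost surely. Draw $X_T\sim\mu_{\rm fin}^{\otimes N}$ independently of $X_0$. On $[T-1,T]$, follow backwards the reference path from $X_T$ to $y$. The estimate \eqref{eq:reach} bounds the velocity and the drift separately, so it also bounds the cost of the reversed path. The rest of the proof is unchanged.
\end{proof}

Three questions are left open. The first is the critical noise. Our results place the loss of the McKean--Vlasov equation between $N^{-2}$ and $N^{-1/4}$. The second is whether the values converge in the regime of Theorem \ref{thm:noise}. The third is the true limit at weak noise. For a bounded running cost, Theorem \ref{thm:freeze} gives
\[
\limsup_{T\to\infty}\ \limsup_{N\to\infty}\frac{\Theta^N_T}T\le\inf\Big\{\int\cV\,\d\nu:\ \nu\text{ sustainable}\Big\}.
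\]
Both sides vanish for the costs in Theorem \ref{thm:main} i). We have not identified the limit for general costs.

\end{document}
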